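\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pred}{\mathbf P}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathfrak C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ind}{\mathrel{\perp}}
\newcommand{\nind}{\mathrel{\not\perp}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\title{Dependent pairs without boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a stable theory remains $NIP$ after naming an arbitrary subset if and only if no formula has the independence property on that subset, and likewise for stability and for $\lambda$-stability. No boundedness, smallness or superstability is assumed. The main step shows that a type in the pair is determined by the type in the original language over the part of the model which is co-analysable in the predicate. An example shows that the criterion fails for unstable $NIP$ theories.
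\end{abstract}

\section*{Introduction}

The first two sections of this paper describe the definable sets of a pair $(M,A)$, where $M$ is stable and $A$ is any subset of $M$, named by a predicate $\pred$. The third uses this description to decide when the pair is dependent or stable, and shows what goes wrong when $M$ is unstable.

\subsubsection*{Dependent pairs}

Say that the theory $T_\pred$ of the pair is \emph{$NIP$ over $\pred$} if no formula $\phi(x,y)$ of the pair has the independence property with $x$ ranging over tuples from $\pred$ and $y$ unrestricted. This is clearly necessary for $T_\pred$ to be $NIP$. Chernikov and Simon \cite[Theorem 2.4]{CS13} proved that if $T=Th(M)$ is $NIP$, then this condition makes every \emph{bounded} formula $NIP$, that is, every formula obtained from formulas of $T$ by quantifying over $\pred$. Their theorem says nothing about the remaining formulas, so its applications go through a proof that the pair at hand is bounded. Criteria for this are given in \cite{CS15}.

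We remove the restriction to bounded formulas for all stable $T$ (Theorems \ref{nip} and \ref{stable}):

\begin{quote}
\emph{If $T$ is stable and $A$ is arbitrary, then $T_\pred$ is $NIP$ if and only if it is $NIP$ over $\pred$, and it is stable if and only if it is stable over $\pred$.}
\end{quote}

\noindent The same holds for $\lambda$-stability when $T$ is $\lambda$-stable, and $A$ may carry any additional structure.

Stability of pairs has a long history. Poizat \cite{Poi} and Bouscaren \cite{Bou} studied pairs of models. Baldwin and Benedikt \cite{BB00} and Casanovas and Ziegler \cite{CZ} treated small subsets. Baizhanov and Baldwin \cite{BaBa} gave a general criterion for \emph{weakly benign} subsets, those for which the strong type of a tuple over $A$ determines its type in the pair. Baizhanov, Baldwin and Shelah \cite{BBS} then showed that every subset of a superstable structure is weakly benign. This is the closest earlier result. To our knowledge there has been no criterion covering all subsets of all stable structures.

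\subsubsection*{The co-analysable closure}

The difficulty lies in the types over $A$ which $M$ omits, since a quantifier over $M$ detects them. In a superstable theory one keeps track of such types by counting dimensions of regular types. In a stable theory there need not be enough regular types.

We avoid counting by enlarging the predicate. Let $H$ be the set of imaginaries lying in a $\emptyset$-definable set of the pair which is co-analysable in $\pred$. We prove that \emph{two tuples with the same type over $H$ in the original language have the same type in the pair} (Theorem \ref{homog}). There are two steps. An induction on local ranks shows that every type over $H$ which is realised at all has many independent realisations. These realisations are then used to find witnesses for existential quantifiers: if a candidate witness forks with $H$, we replace it by one which forks with the independent realisations, and this cannot go on forever. Tameness passes from $\pred$ to $H$ one step at a time, and the criteria follow.

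Co-analysability is taken from Herwig, Hrushovski and Macpherson \cite{HHM}. The closure it defines is in the spirit of the analysable closures of stable group theory (see \cite{Wag}). The Morley sequence argument of Lemma \ref{copies} is familiar from Shelah's theory of orthogonality \cite{Sh}.

\subsubsection*{What is not proved}

Our results fall short of a criterion for all $NIP$ theories. In fact the criterion above is false there (Proposition \ref{example}), and we do not have a replacement. Also, our hypothesis on $\pred$ allows parameters from outside $\pred$, whereas \cite{BaBa} and \cite{BBS} need only the structure induced on $A$ without parameters. The two hypotheses agree when $\pred$ is stably embedded. We do not show that this is automatic, and we do not show that subsets of stable structures are weakly benign.

\subsubsection*{The setting}

Except in Section \ref{unstable}, $T$ is a complete stable theory in a language $L$, with infinite models. We assume $T=T^{eq}$ and identify finite tuples with elements. The language $L_\pred$ consists of $L$, a unary predicate $\pred$, and possibly further relation symbols which hold only of tuples from $\pred$. We let $T_\pred\supseteq T$ be any complete $L_\pred$-theory of this kind in which $\pred$ is non-empty.

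We work in a monster model $\M$ of $T_\pred$, and \emph{small} refers to $\M$. The words \emph{definable} and \emph{indiscernible}, and the notation $\tp_\pred$, $\equiv^\pred$ and $\Aut(\M/B)$, refer to $L_\pred$ unless we say otherwise. The notation $\tp$, $\equiv$, $\acl$, Morley sequences and non-forking independence $\ind$ refer to $L$. They are computed in an $L$-elementary extension $\C$ of $\M$ which is $|\M|^+$-saturated and strongly $|\M|^+$-homogeneous. In particular they make sense over all subsets of $\M$. We use the forking calculus of stable theories freely (see \cite[Chapter 1]{Pil}).

\section{The co-analysable closure}

\begin{defi}
Let $X$ be a set definable in $\M$ with parameters. It has \emph{degree at most $0$} if it is finite. It has \emph{degree at most $n+1$} if there are $m\geq 0$ and a definable $R\subseteq \pred^m\times X$ such that $X=\bigcup_{p\in\pred^m}R_p$ and every fibre $R_p$ has degree at most $n$. It is \emph{co-analysable} if it has degree at most $n$ for some $n$.
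\end{defi}

\begin{lemma}\label{coan}
\begin{enumerate}
\item The sets of degree at most $n$ are closed under definable subsets, definable bijections and finite unions.
\item For each $L_\pred$-formula $\chi(x,z)$, the set of $c$ such that $\chi(\M,c)$ has degree at most $n$ is a union of $\emptyset$-definable sets.
\item If $Y$ is co-analysable and $(X_y)_{y\in Y}$ is a definable family of co-analysable sets, then $\bigcup_{y\in Y}X_y$ is co-analysable.
\end{enumerate}
\end{lemma}
\begin{proof}
1) This is an induction on $n$. For a union of two sets, add dummy variables so that both use the same $m$, and take the union of the two relations.

2) The case $n=0$ is clear. Suppose that $\chi(\M,c)=\bigcup_{p\in\pred^m}\rho(\M,p,e)$, with all these sets of degree at most $n$. By induction and compactness there is a formula $\theta(p,w)$ over $\emptyset$ which holds of $(p,e)$ for all $p\in\pred^m$, and which implies that $\rho(\M,p,w)$ has degree at most $n$. Consider the formula in $z$ saying that, for some $w$, we have $\chi(\M,z)=\bigcup_{p\in\pred^m}\rho(\M,p,w)$ and $(\forall p\in\pred^m)\,\theta(p,w)$. It holds of $c$, and it implies that $\chi(\M,z)$ has degree at most $n+1$.

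3) By 2) and compactness, the sets $X_y$ have degree at most $n$ for a single $n$. If $Y$ has degree at most $k$, then the union has degree at most $n+k$, by induction on $k$ and using 1) for $k=0$.
\end{proof}

For a small set $C$, let $\cl(C)$ be the union of all $C$-definable co-analysable sets, in all sorts. We put
$$H=\cl(\emptyset).$$
The operator $\cl$ is monotone, it commutes with automorphisms of $\M$, and $\cl(C)\supseteq\pred\cup C$. By Lemma \ref{coan}(3), products of co-analysable sets are co-analysable, so a finite tuple from $\cl(C)$ is an element of $\cl(C)$.

\begin{lemma}\label{closure}
\begin{enumerate}
\item If $D\subseteq\cl(C)$ is small, then $\cl(CD)=\cl(C)$. In particular $\cl(C)=\acl(\cl(C))$.
\item Let $B\subseteq C$ be small. If every realisation of $\tp_\pred(q/B)$ in $\M$ lies in $\cl(C)$, then $q\in\cl(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Let $e$ belong to a co-analysable set $\chi(\M,d)$, where $\chi\in L_\pred(C)$ and $d\in\cl(C)$. Take a $C$-definable co-analysable set $Y$ containing $d$. By Lemma \ref{coan}(2) we may shrink $Y$ so that $\chi(\M,y)$ is co-analysable for all $y\in Y$. The union of these sets is $C$-definable and co-analysable, and it contains $e$. The last assertion follows because finite sets are co-analysable.

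2) By compactness and Lemma \ref{coan}(1), all the realisations lie in one co-analysable set $X$. By compactness again, some formula in $\tp_\pred(q/B)$ defines a subset of $X$.
\end{proof}

Fix a finite set $\Delta$ of $L$-formulas $\delta(x,y)$. We recall the following from local stability theory (\cite[Chapter 1, Sections 2 and 3]{Pil}).

\begin{fact}\label{local}
The space $S_\Delta(\C)$ has finite Cantor--Bendixson rank, and each of its points is an $L$-definable type. If $E=\acl(E)\subseteq\M$, then exactly one point of $S_\Delta(\C)$ is definable over $E$ and consistent with $\tp(a/E)$, namely the $\Delta$-part of the non-forking extension of $\tp(a/E)$.
\end{fact}

We denote that point by $\fp_\Delta(a/E)$. We write $\rk(\fr)$ for the Cantor--Bendixson rank of a point $\fr$ in the whole space $S_\Delta(\C)$. The \emph{canonical parameter} of $\fr$ is the imaginary coding its definition.

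\begin{lemma}\label{drop}
If $E\subseteq E'$ are algebraically closed subsets of $\M$, then either $\fp_\Delta(a/E')=\fp_\Delta(a/E)$ or $\rk\fp_\Delta(a/E')<\rk\fp_\Delta(a/E)$.
\end{lemma}
\begin{proof}
The points consistent with $\tp(a/E)$ form a closed $E$-invariant set, which contains $\fp_\Delta(a/E')$. By compactness, only finitely many of its points have maximal rank. These are definable over $\acl(E)=E$, so by Fact \ref{local} the only one is $\fp_\Delta(a/E)$.
\end{proof}

The next proposition is the reason for introducing $\cl$. It is an extension property in which the type is preserved in the language of the pair, while independence is measured in $L$.

\begin{prop}\label{extension}
For all $a\in\M$ and all small $B\subseteq C$, there is $a'\in\M$ with $a'\equiv^\pred_B a$ and $\fp_\Delta(a'/\cl(C))=\fp_\Delta(a'/\cl(B))$.
\end{prop}
\begin{proof}
We argue by induction on $n=\rk\fp_\Delta(a/\cl(B))$, for all $a$, $B$ and $C$ at once. Note that $\rk\fp_\Delta(a'/\cl(B))=n$ whenever $a'\equiv_B^\pred a$. Among the realisations of $\tp_\pred(a/B)$, choose $v$ so that the rank $k$ of
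$$\fr=\fp_\Delta(v/\cl(C))$$
is as large as possible. If $k=n$, we are done by Lemma \ref{drop}. So assume that $k<n$. Let $q\in\cl(C)$ be the canonical parameter of $\fr$. By Lemma \ref{closure}(1) we have $\cl(Cq)=\cl(C)$.

\medskip
\underline{Claim 1:} For every small $D\supseteq Cq$ there is $w\equiv^\pred_{Cq}v$ such that $\fp_\Delta(w/\cl(D))=\fr$.

Proof: As $k<n$, the induction hypothesis applies to $v$ and $Cq\subseteq D$. It gives $w\equiv^\pred_{Cq}v$ with $\fp_\Delta(w/\cl(D))=\fp_\Delta(w/\cl(C))$. An automorphism of $\M$ over $Cq$ sending $v$ to $w$ preserves the set $\cl(C)$, and it fixes $\fr$ because it fixes $q$. So $\fp_\Delta(w/\cl(C))=\fr$.

\medskip
\underline{Claim 2:} For every $\tau\in\Aut(\M/B)$ we have $\tau(q)\in\cl(C)$.

Proof: Apply Claim 1 to $D=Cq\cup\tau^{-1}(C)$, and put $w'=\tau(w)$. Then $w'\equiv_B^\pred a$, and $\fp_\Delta(w'/\cl(\tau D))=\tau(\fr)$ has rank $k$. Now $C\subseteq\tau D$, and $\rk\fp_\Delta(w'/\cl(C))\leq k$ by the choice of $v$. So Lemma \ref{drop} gives $\tau(\fr)=\fp_\Delta(w'/\cl(C))$. The canonical parameter $\tau(q)$ of this type therefore lies in $\cl(C)$.

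\medskip
By Claim 2 and Lemma \ref{closure}(2), we have $q\in\cl(B)$. Thus $\fr$ is definable over $\cl(B)$ and consistent with $\tp(v/\cl(B))$. By Fact \ref{local} it equals $\fp_\Delta(v/\cl(B))$, so $k=n$, a contradiction.
\end{proof}

\begin{cor}\label{room}
For every $a\in\M$ and every small $C\subseteq\M$, there is $a'\in\M$ such that $a'\equiv_H a$ and $a'\ind_H C$.
\end{cor}
\begin{proof}
Let $\fp$ be the non-forking extension of $\tp(a/H)$ to $\C$. It is definable over some small $B\subseteq H$, and we may assume that $B\subseteq C$. Note that $\cl(B)=H$. We have to realise $\fp|_{HC}$ in $\M$. This amounts to realising the small set of $L_\pred(C)$-formulas
$$(\forall y\in Q)\,\big(\delta(x,y,c)\leftrightarrow d_\fp\delta(y,c)\big),$$
where $\delta\in L$, $c$ is a tuple from $C$, and $Q$ is $\emptyset$-definable and co-analysable.

Finitely many of these formulas involve only a finite set $\Delta$. Take $a'$ as in Proposition \ref{extension}. Since $a'\equiv_B^\pred a$ and $\fp$ is definable over $B$, the type $\fp_\Delta(a'/\cl(C))=\fp_\Delta(a'/H)$ is the $\Delta$-part of $\fp$. As $HC\subseteq\cl(C)$, the tuple $a'$ satisfies the given formulas. We conclude by saturation of $\M$.
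\end{proof}

\section{Types in the pair}

We begin with a lemma about $T$ alone. It says that a tuple which forks with something also forks with independent copies of itself.

\begin{lemma}\label{copies}
Work in $\C$. Let $B=\acl(B)\subseteq C$, and let $u,h$ be finite tuples with $C\ind_B h$ and $u\nind_B h$. Then there is a finite Morley sequence $J$ in $\tp(u/B)$ such that $J\ind_B C$ and $u\nind_B J$.
\end{lemma}
\begin{proof}
Put $v_0=u$. For $0<i<|L|^+$, let $v_i$ realise the non-forking extension of $\tp(u/\acl(Bh))$ to $\acl(Bh)Cv_{<i}$. The sequence $(v_i)$ is $L$-indiscernible over $Bh$, and each of its terms forks with $h$ over $B$. By local character it is not independent over $B$.

Let $n\geq1$ be maximal such that $J=(v_1,\dots,v_n)$ is independent over $B$. By indiscernibility, $v_0,\dots,v_n$ is not independent over $B$, so $u\nind_B J$. Finally, $C\ind_B h$ and $C\ind_{Bh}J$ give $C\ind_B J$.
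\end{proof}

\begin{prop}\label{forth}
Let $b,b',c\in\M$ with $b\equiv_H b'$. Then there is $c'\in\M$ such that $bc\equiv_H b'c'$.
\end{prop}
\begin{proof}
Choose a small $B=\acl(B)\subseteq H$ with $bc\ind_B H$, and let $\fp$ be the global non-forking extension of the stationary type $\tp(bc/B)$. It is enough to find $c'\in\M$ with $b'c'\equiv_B bc$ and $b'c'\ind_B H$. Suppose that there is none.

For $\alpha<|L|^+$ we construct an increasing sequence of small sets $C_\alpha\subseteq\M$ and an increasing sequence of complete $L$-types $\Sigma_\alpha(x)$ over $C_\alpha$ such that:

- $C_\alpha\ind_B H$;

- $\Sigma_{\alpha+1}$ forks over $C_\alpha$.

\noindent This will contradict the local character of forking.

Let $C_0=Bb'$, and let $\Sigma_0(x)$ say that $b'x\equiv_B bc$. This is a complete type since $b'\equiv_B b$, and $C_0\ind_B H$ since $b'\equiv_H b$. At limit stages take unions.

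Suppose that $C_\alpha$ and $\Sigma_\alpha$ are given. As $C_\alpha$ is small, $\Sigma_\alpha$ is realised by some $c'\in\M$. By our assumption there is $h\in H$ with $b'c'\nind_B h$. Apply Lemma \ref{copies} with $u=b'c'$ and $C=C_\alpha$. It gives a sequence $J$ in $\C$, of some finite length $n$, which is a Morley sequence of $\fp$ over $C_\alpha$ and satisfies $b'c'\nind_B J$. Since $b'\in C_\alpha$ and $C_\alpha\ind_B J$, transitivity yields
$$c'\nind_{C_\alpha}J.$$

Applying Corollary \ref{room} to $bc$ a total of $n$ times, we find \emph{in $\M$} a Morley sequence $J'$ of $\fp$ over $HC_\alpha$ of length $n$. Then $J'\equiv_{C_\alpha}J$. Put $C_{\alpha+1}=C_\alpha J'$, and let $\Sigma_{\alpha+1}$ be the image of $\tp(c'/C_\alpha J)$ under an $L$-automorphism of $\C$ which fixes $C_\alpha$ and sends $J$ to $J'$. This type extends $\Sigma_\alpha$ and forks over $C_\alpha$. Moreover $J'\ind_B HC_\alpha$ and $C_\alpha\ind_B H$, so $C_{\alpha+1}\ind_B H$. This completes the construction.
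\end{proof}

We can now describe the types of an arbitrary pair.

\begin{thm}\label{homog}
Let $T$ be stable. For $b,b'\in\M$, if $\tp(b/H)=\tp(b'/H)$, then $\tp_\pred(b/H)=\tp_\pred(b'/H)$.
\end{thm}
\begin{proof}
By Proposition \ref{forth}, the maps $b\mapsto b'$ with $b\equiv_H b'$ form a back-and-forth system in $\M$. They preserve $L$-formulas. If an $L$-term $t$ satisfies $t(b)\in\pred$ or $t(b')\in\pred$, then $t(b)=t(b')$, because $\pred\subseteq H$. So they also preserve $\pred$ and the additional relations on $\pred$. Hence they are $L_\pred$-elementary. Finally, $b\equiv_H b'$ implies $bh\equiv_H b'h$ for all $h\in H$.
\end{proof}

In other words, every formula becomes bounded once we may quantify over co-analysable sets.

\begin{cor}
Every $L_\pred$-formula $\chi(x)$ is equivalent to one of the form
$$(\exists y\in Q')(\forall z\in Q)\,\big(\phi(x,z)\leftrightarrow\delta(z,y)\big),$$
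where $\phi,\delta\in L$ and the sets $Q,Q'$ are $\emptyset$-definable and co-analysable.
\end{cor}
\begin{proof}
By Theorem \ref{homog} and compactness, the truth value of $\chi(a)$ depends only on finitely many sets $\phi_i(a,Q_i)$, where $\phi_i\in L$ and $Q_i$ is $\emptyset$-definable and co-analysable. Taking a product of the $Q_i$ and of copies of a two-element set, we code these into a single set $\phi(a,Q)$, with $|Q|\geq2$. By uniform definability of $\phi$-types over sets (\cite[Theorem II.2.12]{Sh}), there are $\delta\in L$ and $k$ such that every $\phi(a,Q)$ equals $\delta(Q,y)$ for some $y\in Q^k$. Let $Q'$ be the set of $y\in Q^k$ such that $\delta(Q,y)=\phi(a,Q)$ for some $a$ satisfying $\chi$.
\end{proof}

\section{Applications}

\subsection{Dependence}

Call a definable set $X$ \emph{$NIP$} if no $L_\pred$-formula $\phi(x,y)$ has the independence property with $x$ restricted to $X$. Equivalently, there are no $b\in X$ and indiscernible sequence $(a_i)_{i<\omega}$ along which the truth value of some $\phi(b,a_i)$ alternates. Thus $T_\pred$ is $NIP$ over $\pred$ exactly when every $\pred^m$ is $NIP$. The next two lemmas are the usual additivity argument (compare \cite[Chapter 4]{Sim}).

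\begin{lemma}\label{tail}
Let $X$ be $NIP$ and $b\in X$. Let $\kappa>|L_\pred|+|C|$ be regular, and let $(a_i)_{i<\kappa}$ be indiscernible over $C$. Then some final segment of the sequence is indiscernible over $Cb$.
\end{lemma}
\begin{proof}
Suppose not. By regularity there is one formula $\phi(b,y_1,\dots,y_n,c)$, with $c$ from $C$, which takes both truth values on increasing $n$-tuples from every final segment. Choose successive increasing $n$-tuples on which it is alternately true and false. These tuples, each extended by $c$, form an indiscernible sequence. So $X$ is not $NIP$.
\end{proof}

\begin{lemma}\label{coanNIP}
If $T_\pred$ is $NIP$ over $\pred$, then every co-analysable set is $NIP$.
\end{lemma}
\begin{proof}
We use induction on the degree, finite sets being $NIP$. Let $X=\bigcup_{p\in\pred^m}R_p$, where $R$ is definable over a finite tuple $e$ and each $R_p$ is $NIP$. Suppose that $X$ is not $NIP$. Then there are a sequence $(a_i)_{i<|L_\pred|^+}$, indiscernible over $e$, and $b\in X$ such that some $\phi(b,a_i)$ holds exactly for even $i$. Take $p$ with $b\in R_p$. By Lemma \ref{tail} for $\pred^m$, a final segment is indiscernible over $ep$. By the same lemma for $R_p$, a shorter one is indiscernible over $epb$. This is absurd.
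\end{proof}

\begin{thm}\label{nip}
Let $T$ be stable. Then $T_\pred$ is $NIP$ if and only if it is $NIP$ over $\pred$.
\end{thm}
\begin{proof}
One direction is trivial. Assume that $T_\pred$ is $NIP$ over $\pred$, and put $\kappa=|L_\pred|^+$. Let $(a_i)_{i<\kappa}$ be indiscernible and let $c\in\M$. It is enough to show that $\tp_\pred(a_ic)$ is eventually constant.

By local character there are $\alpha<\kappa$ and $B\subseteq H$, with $|B|\leq|L|$, such that
$$c\ind_D H\,(a_i)_{i<\kappa},\qquad\text{where }D=\acl(Ba_{<\alpha}).$$
The sequence $(a_i)_{i\geq\alpha}$ is indiscernible over $a_{<\alpha}$. By Lemma \ref{coanNIP}, every finite tuple from $B$ lies in an $NIP$ set. Apply Lemma \ref{tail} to each of these tuples, of which there are fewer than $\kappa$. We obtain a final segment which is indiscernible over $Ba_{<\alpha}$, and hence over $D$.

Let $a_i$ and $a_j$ belong to this segment, and take $\sigma\in\Aut(\M/D)$ with $\sigma(a_i)=a_j$. Since $\sigma(H)=H$, we have $\sigma(c)\ind_D Ha_j$. We also have $c\ind_D Ha_j$ and $\sigma(c)\equiv_D c$. By stationarity, $\sigma(c)\equiv_{Ha_j}c$, that is, $a_j\sigma(c)\equiv_H a_jc$. Theorem \ref{homog} now gives
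$$a_ic\ \equiv^\pred\ a_j\sigma(c)\ \equiv^\pred\ a_jc.\qedhere$$
\end{proof}

\subsection{Stability}

Say that $T_\pred$ is \emph{stable over $\pred$} if no $L_\pred$-formula $\phi(x,y)$ has the order property with $x$ ranging over tuples from $\pred$. Call a definable set \emph{$\lambda$-stable} if it realises at most $\l@empty\lambda$ complete $L_\pred$-types over every set of size $\lambda$. Say that $T_\pred$ is \emph{$\lambda$-stable over $\pred$} if every $\pred^m$ is $\lambda$-stable.

\begin{thm}\label{stable}
Let $T$ be stable.
\begin{enumerate}
\item For $\lambda\geq|L_\pred|$, the theory $T_\pred$ is $\lambda$-stable if and only if $T$ is $\lambda$-stable and $T_\pred$ is $\lambda$-stable over $\pred$.
\item The theory $T_\pred$ is stable if and only if it is stable over $\pred$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are clearly necessary.

1) First, every co-analysable set is $\lambda$-stable, by induction on its degree. Indeed, let $X=\bigcup_{p\in\pred^m}R_p$, and let $N$ be a set of size $\lambda$, which we may assume contains the parameters of $R$. There are at most $\lambda$ types of tuples $p\in\pred^m$ over $N$. For a fixed representative $p$ of each, there are at most $\lambda$ types in $R_p$ over $Np$.

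Hence $H$ realises at most $\lambda$ types over any set of size $\lambda$. Choosing one coordinate at a time, we see that for $\mu\leq\lambda$ the $\mu$-sequences from $H$ realise at most $\lambda^\mu$ types over such a set.

Now fix $N$ of size $\lambda$. For each $c\in\M$ there is a sequence $B$ from $H$, of length less than $\kappa(T)$, such that $c\ind_{NB}H$. Since $T$ is $\lambda$-stable, we have $\lambda^{<\kappa(T)}=\lambda$ (\cite[Chapter III]{Sh}). So there are at most $\lambda$ possibilities for $\tp_\pred(B/N)$. After applying an automorphism of $\M$ over $N$, we may assume that $B$ is one of $\lambda$ fixed representatives. For a given $B$ there are at most $\lambda$ possibilities for $\tp(c/\acl(NB))$. This type determines $\tp(c/NH)$ by stationarity, and hence it determines $\tp_\pred(c/N)$ by Theorem \ref{homog}. So there are at most $\lambda$ types over $N$.

2) Take $\lambda=2^{|L_\pred|}$. Then $T$ is $\lambda$-stable. If $T_\pred$ is stable over $\pred$, then it is $\lambda$-stable over $\pred$, by counting $\phi$-types. Now apply 1).
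\end{proof}

Let $\pred_{ind}$ be the structure on $\pred$ whose relations are the $\emptyset$-definable relations of $\M$. Recall that $\pred$ is \emph{stably embedded} if every definable subset of every $\pred^m$ is definable with parameters from $\pred$.

\begin{cor}
Let $T$ be stable. Then $T_\pred$ is stable if and only if $\pred$ is stably embedded and $\pred_{ind}$ is stable. If $\pred$ is stably embedded, then $T_\pred$ is $NIP$ if and only if $\pred_{ind}$ is.
\end{cor}
\begin{proof}
In a stable theory every definable set is stably embedded, and stability and $NIP$ pass to induced structures. Conversely, let $\pred$ be stably embedded. By compactness, the traces on $\pred^m$ of the instances of a given formula are instances of finitely many formulas of $\pred_{ind}$. So if $\pred_{ind}$ is stable or $NIP$, then $T_\pred$ has the same property over $\pred$. Apply Theorems \ref{stable} and \ref{nip}.
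\end{proof}

\begin{question}
If $T$ is stable, is $\pred$ always stably embedded?
\end{question}

\subsection{Unstable theories}\label{unstable}

Stability of $T$ cannot be weakened to $NIP$ in Theorem \ref{nip}. The following example should be compared with the one in \cite{CS15}, where naming a large indiscernible sequence destroys $NIP$.

\begin{prop}\label{example}
There is an $NIP$ structure $M$ with a subset $A$ such that the pair $(M,A)$ is $NIP$ over $\pred$ and has the independence property.
\end{prop}
\begin{proof}
Consider two-sorted structures $(O,D;<,f_1,f_2)$, where $D$ is an infinite set, $(O,<)$ is a dense linear order without endpoints, and every fibre of the map $f=(f_1,f_2):O\to D^2$ is dense in $O$. Their theory $T$ eliminates quantifiers, by a back-and-forth in which the values of $f$ are added before each new point of $O$. The atomic formulas are $NIP$, so $T$ is $NIP$.

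Fix a countable model $(O_0,D)$ of $T$, a point $o\in O_0$, and the edge relation $R\subseteq D^2$ of a random graph on $D$. Colour $\mathbb Q$ with the elements of $R\cup\{*\}$ so that each colour is dense. We build an order $O$ from $\mathbb Q$ as follows. Each point of colour $*$ is replaced by a copy of $O_0$, together with its map $f$. Each point of colour $r\in R$ is kept, and $f$ takes the value $r$ there. Every open interval of $O$ contains an open interval of a copy of $O_0$, so $M=(O,D)$ is a model of $T$. Let $A$ be the set of copies of $o$.

The points of $O\setminus A$ lying in the closure of $A$ are exactly the points that were kept. Their image under $f$ is $R$. So $R$ is definable in $(M,A)$, and the pair has the independence property.

Let $\pi:O\to\mathbb Q$ be the projection. A colour-preserving automorphism of $(\mathbb Q,<)$ lifts to an automorphism of $(M,A)$ which fixes $D$ pointwise, and which fixes $\pi^{-1}(q)$ pointwise whenever $q$ is fixed. The coloured order $\mathbb Q$ is homogeneous. Hence, for a formula $\phi(x,y)$ and a fixed $b\in M^{|y|}$, the truth value of $\phi(a,b)$ for $a\in A^{|x|}$ depends only on the order type of $\pi(a)$ over the projections of the $O$-coordinates of $b$. The number of these order types is bounded in terms of $|x|$ and $|y|$. So on any $n$ tuples from $A$, the instances of $\phi$ have $O(n^{|y|})$ traces. Therefore the pair is $NIP$ over $\pred$.
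\end{proof}

In this example the independence property lives on the cuts of $A$ which are realised in $M$, and $A$ is not stably embedded.

\begin{question}
Suppose that $T$ is $NIP$, that $\pred$ is stably embedded in the pair, and that $\pred_{ind}$ is $NIP$. Is $T_\pred$ then $NIP$?
\end{question}

\begin{thebibliography}{HHM03}

\bibitem[BB00]{BB00}
John Baldwin and Michael Benedikt.
Stability theory, permutations of indiscernibles, and embedded finite models.
\emph{Transactions of the American Mathematical Society}, 352:4937--4969, 2000.

\bibitem[BB04]{BaBa}
Bektur Baizhanov and John Baldwin.
Local homogeneity.
\emph{Journal of Symbolic Logic}, 69:1243--1260, 2004.

\bibitem[BBS05]{BBS}
Bektur Baizhanov, John Baldwin and Saharon Shelah.
Subsets of superstable structures are weakly benign.
\emph{Journal of Symbolic Logic}, 70:142--150, 2005.

\bibitem[Bou89]{Bou}
Elisabeth Bouscaren.
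Dimensional order property and pairs of models.
\emph{Annals of Pure and Applied Logic}, 41:205--231, 1989.

\bibitem[CS13]{CS13}
Artem Chernikov and Pierre Simon.
Externally definable sets and dependent pairs.
\emph{Israel Journal of Mathematics}, 194:409--425, 2013.

\bibitem[CS15]{CS15}
Artem Chernikov and Pierre Simon.
Externally definable sets and dependent pairs II.
\emph{Transactions of the American Mathematical Society}, 367:5217--5235, 2015.

\bibitem[CZ01]{CZ}
Enrique Casanovas and Martin Ziegler.
Stable theories with a new predicate.
\emph{Journal of Symbolic Logic}, 66:1127--1140, 2001.

\bibitem[HHM03]{HHM}
Bernhard Herwig, Ehud Hrushovski and Dugald Macpherson.
Interpretable groups, stably embedded sets, and Vaughtian pairs.
\emph{Journal of the London Mathematical Society}, 68:1--11, 2003.

\bibitem[Pil96]{Pil}
Anand Pillay.
\emph{Geometric Stability Theory}.
Oxford University Press, 1996.

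\bibitem[Poi83]{Poi}
Bruno Poizat.
Paires de structures stables.
\emph{Journal of Symbolic Logic}, 48:239--249, 1983.

\bibitem[She90]{Sh}
Saharon Shelah.
\emph{Classification Theory and the Number of Nonisomorphic Models}.
Second edition, North-Holland, 1990.

\bibitem[Sim15]{Sim}
Pierre Simon.
\emph{A Guide to NIP Theories}.
Cambridge University Press, 2015.

\bibitem[Wag97]{Wag}
Frank O. Wagner.
\emph{Stable Groups}.
Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
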